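\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[Bogomolov's conjecture for hyperelliptic curves]{A short proof of
Bogomolov's conjecture \\ for hyperelliptic curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic zero. All quantities below are
geometric, so we may take $k$ algebraically closed. Consider a semistable
fibration $f:X\to Y$ of a smooth projective surface over a smooth projective
curve, whose generic fiber $C$ is smooth of genus $g\geq2$ over $K=k(Y)$.
Put
\[ j_C(x)=(2g-2)x-\omega_C\in\mathrm{Pic}^0(C)(\overline K)
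\qquad (x\in C(\overline K)), \]
and write $\|\cdot\|_{NT}$ for the N\'eron--Tate semi-norm, as in \cite{M1}.
For $P\in\mathrm{Pic}^0(C)(\overline K)$, let $r_C(P)$ be the supremum of
those $r\geq0$ for which $\|j_C(x)-P\|_{NT}\leq r$ has only finitely many
solutions $x$. It is $-\infty$ if there is no such $r$.

\begin{conj}[Bogomolov] \label{conj}
A non-isotrivial $f$ has $r_C(P)>0$ for every $P$. The effective form of the
conjecture asks for an explicit positive lower bound independent of $P$.
\end{conj}

Such bounds are expressed by counting nodes. A node of a fiber has
\emph{type} $0$ if it does not separate the fiber, and type $i\geq1$ if it
separates it into curves of arithmetic genera $i\leq g-i$. When $C$ is
hyperelliptic, its involution $\iota$ extends to $X$, and a node $N$ of type
$0$ also has a \emph{subtype}. This is $0$ if $\iota N=N$. Otherwise it is
$j$, where $N$ and $\iota N$ together separate the fiber into curves of
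arithmetic genera $j\leq g-1-j$. Counting in all fibers, let $\delta_i$ be
the number of nodes of type $i$, let $\xi_0$ be the number of nodes of subtype
$0$, and for $j\geq1$ let $\xi_j$ be the number of \emph{pairs}
$\{N,\iota N\}$ of subtype $j$. We write $\delta_i(X_y)$ and $\xi_j(X_y)$ for
the counts in one fiber. Sums over $i$ and $j$ run over $1\leq i\leq[g/2]$
and $1\leq j\leq[(g-1)/2]$.

The following results on the effective conjecture are known.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item Moriwaki settled the case $g=2$ \cite{M1}, and the case in which the
singular fibers are trees of stable components \cite{M2}.
\item For hyperelliptic $C$ with $g\geq3$, Yamaki \cite{Y1} (see also
\cite{Y3}) showed that a non-isotrivial $f$ is not smooth and has
$\inf_P r_C(P)\geq\sqrt{r_0}$, where
\[ r_0=\frac{(g-1)^2}{g(2g+1)}\Biggl(\frac{2g-5}{12}\xi_0
+\sum_j\bigl(2j(g-1-j)-\kappa\bigr)\xi_j+\sum_i4i(g-i)\delta_i\Biggr), \]
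with $\kappa=1$ for $g=3,4$ and $\kappa=2(g+2)/3$ for $g\geq5$.
\item Faber \cite{F} for $g\leq4$, and Cinkir \cite{Ci} for all $g$, treated
arbitrary curves by means of Zhang's formula for the height of the
Gross--Schoen cycle \cite{Z2}. These results do not contain (b): for $g\geq5$,
Cinkir's bound has $(g-1)^2/(7g+5)$ in place of the larger number $(2g-5)/12$.
\end{enumerate}

The purpose of this note is to give a short proof of (b). It yields slightly
better constants and needs no distinction between small and large genus.

\begin{thm} \label{main}
Suppose that $C$ is hyperelliptic of genus $g\geq2$ and that $f$ is
non-isotrivial. Then $f$ is not smooth, and $\inf_P r_C(P)\geq\sqrt{r_1}>0$,
where
\[ r_1=\frac{(g-1)^2}{g(2g+1)}\Biggl(\frac{2g-3}{8}\xi_0
+\sum_j\bigl(2j(g-1-j)-1\bigr)\xi_j+\sum_i4i(g-i)\delta_i\Biggr). \]
In particular, Conjecture \ref{conj} holds for $f$. For $g\geq3$ we have
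$r_1\geq r_0>0$.
\end{thm}

We keep the reduction used by Moriwaki and Yamaki. By Zhang's admissible
pairing \cite{Z1} and the Cornalba--Harris relation \cite{CH}, it suffices to
bound the admissible constant $\epsilon$ of the dual graph $G$ of each fiber.
That bound takes up nearly all of \cite{Y1}. There, $\epsilon$ is determined
as a rational function of the edge lengths through several inductions on the
graph, and an inequality between graph polynomials is then proved.

Like Yamaki, we exploit the fact that $G/\langle\iota\rangle$ is a tree. The
new step is to observe that $\iota$-invariant currents on $G$ descend to this
tree, where they can be written down at once. This expresses $\epsilon$ as an
explicit term plus an integral of $u(1-u)$, with $u$ affine on each edge
(Theorem \ref{formula}). What remains is to maximize two quadratic polynomials
in one variable. No induction is needed, and no result of \cite{Y1} is used.

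\begin{rem}
The introduction of \cite{Y1} prints the embedding as $x\mapsto x-A$ with
$\deg A=1$. Its constants, and the inequality from which they are derived,
belong to $j_C$, which is the map used in \cite{M1} and in Yamaki's own report
\cite{Y2} on the theorem. Since $(2g-2)(x-A)$ is a translate of $j_C(x)$, the
bounds hold for $x\mapsto x-A$ once the semi-norm is multiplied by $2g-2$.
Faber \cite[\S1.2]{F} makes the same conversion when quoting the result.
\end{rem}

\section{The admissible constant in terms of resistance}

Let $G$ be the metrized dual graph of a fiber $X_y$, in which each node is a
segment of length one. Let $q(v)$ be the geometric genus of the component $v$,
and put
\[ D=\sum_v\bigl(2q(v)-2+\mathrm{val}(v)\bigr)[v]. \]
The coefficient of $v$ is the degree of $\omega_{X/Y}$ on that component, so
$D$ is effective of degree $2g-2$. We regard divisors as measures and write
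$\deg\alpha$ for the total mass of a signed measure $\alpha$. A measure
inserted as an argument of a function means integration, so that
$h(\alpha)=\int h\,d\alpha$, and likewise in two variables.

View $G$ as an electrical network, with effective resistance $r(x,z)$. For an
edge $e$ of length $l_e$, let $R_e$ be the resistance between its ends after
its interior is removed; thus $R_e=\infty$ for a bridge. Zhang's admissible
measure is the probability measure
\begin{equation} \label{mu}
\mu=\frac1g\Biggl(\sum_vq(v)[v]+\sum_e\frac{dx|_e}{l_e+R_e}\Biggr).
\end{equation}
This expression does not change when an edge is subdivided. The Green function
$g_\mu$ is the continuous symmetric function with
$\Delta g_\mu(x,\cdot)=[x]-\mu$ and $g_\mu(x,\mu)=0$. By
\cite[\S3, in particular Lemma 3.7]{Z1}, there is a constant $c$ with
\begin{equation} \label{adm}
g_\mu(x,x)+g_\mu(x,D)=c\qquad(x\in G).
\end{equation}
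The \emph{admissible constant} is $\epsilon(G,D)=(4g-4)c-g_\mu(D,D)$.

If $\nu$ is a real divisor of degree zero, the current with sources $\nu$ has
potential $g_\mu(\nu,\cdot)$ and energy $g_\mu(\nu,\nu)$. Taking
$\nu=[x]-[z]$ gives
\begin{equation} \label{res}
r(x,z)=g_\mu(x,x)-2g_\mu(x,z)+g_\mu(z,z),
\end{equation}
and so the energy for a general $\nu$ equals $-\frac12r(\nu,\nu)$.

The signed measure $\sigma=g\mu-\frac12D$ has total mass one. It is the
canonical measure of Chinburg and Rumely \cite{CR}. The next lemma holds for
any fiber and is known (see \cite[\S2]{F} and \cite[\S4]{Ci}); we include its
proof.

\begin{lem} \label{general}
The function $r(x,\sigma)$ is constant on $G$, and
\[ 2g\,\epsilon(G,D)=r(D,D)+(4g-4)\,r(\sigma,\sigma). \]
\end{lem}

\begin{proof}
Put $h(x)=g_\mu(x,x)$. Integrating \eqref{adm} against $\mu$ and $D$ gives
$h(\mu)=c$ and $h(D)=(2g-2)c-g_\mu(D,D)$. By \eqref{adm} and \eqref{res},
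\[ r(x,\mu)=h(x)+c,\qquad r(x,D)=2g\,h(x)+h(D)-2c. \]
Hence $r(x,\sigma)$ is constant, and
$r(D,\mu)=h(D)+(2g-2)c=\epsilon(G,D)$. Now use $2g\mu=D+2\sigma$ and
$r(D,\sigma)=(2g-2)r(\sigma,\sigma)$.
\end{proof}

\section{The admissible constant of a hyperelliptic fiber}

\subsection{Notation and the formula}

From now on $C$ is hyperelliptic. Then $\iota$ acts on $G$ as an isometry
preserving $D$, $\mu$ and $\sigma$. The curve $X_y/\langle\iota\rangle$ is a
tree of projective lines \cite[\S4]{CH}, which has two consequences.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $T=G/\langle\iota\rangle$ is a tree. Indeed, it is the dual graph of
$X_y/\langle\iota\rangle$ with a half-edge attached for each node whose
branches are interchanged.
\item If $\iota v\neq v$ then $q(v)=0$, because the component $v$ maps
birationally onto a line.
\end{enumerate}

As vertices of $G$ we now take the support of $D$, which contains all points
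with $q>0$ or valence different from two, together with the isolated fixed
points of $\iota$. No edge is then reflected onto itself. So an edge $e$ is
either fixed pointwise, and we put $n_e=1$, or it differs from $\iota e$, and
we put $n_e=2$. Let $E$ contain one edge from each orbit. We identify $E$
with the set of edges of $T$.

Removing the interior of $e\in E$ cuts $T$ into two subtrees. Call their
preimages $G_e^-$ and $G_e^+$, labelled so that
\[ d_e:=\deg\bigl(D|_{G_e^-}\bigr)\leq g-1. \]
Both preimages are connected. To see this, note that each subtree contains a
leaf of $T$. A point above a leaf is fixed, since otherwise it would have
valence one and $q=0$, contrary to semistability. Lifting paths joins every
point of the preimage to this fixed point.

Thus $e$ is a bridge exactly when $n_e=1$. By adjunction, $d_e=2i-1$ along
nodes of type $i\geq1$, and $d_e=2j$ along nodes of subtype $j$. This includes
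a fixed node of type $0$: its segment is reflected, and the midpoint makes up
all of $G_e^-$. Consequently, for $i,j\geq1$,
\begin{equation} \label{count}
\sum_{d_e=2i-1}l_e=\delta_i(X_y),\qquad
\sum_{d_e=2j}l_e=\xi_j(X_y),\qquad
\sum_{d_e=0}l_e=\tfrac12\,\xi_0(X_y),
\end{equation}
where $e$ runs over $E$. Moreover $n_e=1$ for odd $d_e$, and $n_e=2$ for even
$d_e$.

Parametrize $e$ by arc length $s\in[0,l_e]$, starting from $G_e^-$. If
$n_e=2$, let $a_e$ be the resistance in $G_e^-$ between the initial points of
$e$ and $\iota e$, let $b_e$ be the resistance in $G_e^+$ between their final
points, and put $L_e=a_e+2l_e+b_e$. Define
\[ u_e(s)=\begin{cases}1/2&\text{if }n_e=1,\\
(a_e+2s)/L_e&\text{if }n_e=2,\end{cases}
\qquad I_e=\int_0^{l_e}u_e(1-u_e)\,ds. \]

\begin{thm} \label{formula}
With this notation,
\[ \epsilon(G,D)=\sum_{e\in E}\Biggl(\frac{d_e(2g-2-d_e)}{g\,n_e}\,l_e
+\frac{4(g-1)}{g}\,I_e\Biggr). \]
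\end{thm}

\subsection{Preliminaries on resistance}

Put $\rho(x)=\frac14r(x,\iota x)$. Give the edge $e$ of $T$ the length
$l_e/n_e$, and let $t(x,z)$ be the distance in $T$ between the images of
$x,z\in G$.

\begin{lem} \label{split}
For $\iota$-invariant signed measures $\alpha$ and $\beta$,
\[ r(\alpha,\beta)=t(\alpha,\beta)+\rho(\alpha)\deg\beta
+\rho(\beta)\deg\alpha. \]
\end{lem}

\begin{proof}
Write $\hat x=\frac12([x]+[\iota x])$. The current with sources
$\nu=\hat x-\hat z$ is $\iota$-invariant. Its image in the tree $T$ is a unit
flow, which must follow the path from the image of $x$ to that of $z$. So the
current has strength $1/n_e$ on each of the $n_e$ lifts of a segment of that
path, and vanishes elsewhere. Its energy is therefore $t(x,z)$. Since
$r(\hat x,\hat x)=2\rho(x)$, we obtain
\[ t(x,z)=-\tfrac12r(\nu,\nu)=r(\hat x,\hat z)-\rho(x)-\rho(z). \]
Integrate against $\alpha$ in $x$ and against $\beta$ in $z$.
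\end{proof}

\begin{lem} \label{edge}
Let $x$ be the point of $e\in E$ with parameter $s\in(0,l_e)$.
\begin{enumerate}
\item If $n_e=2$, then $l_e+R_e=L_e$ and
$\rho(x)=\frac14L_e\,u_e(s)(1-u_e(s))$.
\item The part of $G\setminus\{x,\iota x\}$ on the side of $G_e^-$ has
$\sigma$-mass $u_e(s)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $G_e^-$ and $G_e^+$ by single resistors $a_e$ and $b_e$ turns
$G$ into a circle of length $L_e$. The points $x$ and $\iota x$ cut it into
arcs of lengths $L_eu_e$ and $L_e(1-u_e)$, which are connected in parallel.

(2) Call this mass $m$. Lemma \ref{general} and Lemma \ref{split}, applied to
$\hat x$ and $\sigma$, show that $t(x,\sigma)+\rho(x)$ is constant. As
$\sigma$ has no atom inside $e$ or $\iota e$, the derivative of $t(x,\sigma)$
with respect to $s$ is $(m-(1-m))/n_e$. The derivative of $\rho$ is
$(1-2u_e)/n_e$: for $n_e=2$ this follows from (1), and for $n_e=1$ both sides
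vanish. Hence $m=u_e$.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}

Apply Lemma \ref{split} to both terms in Lemma \ref{general}. Since
$D+2\sigma=2g\mu$, the result is
\begin{equation} \label{three}
2g\,\epsilon(G,D)=t(D,D)+(4g-4)\bigl(t(\sigma,\sigma)+2g\,\rho(\mu)\bigr).
\end{equation}
The distance between two points of a tree is the length of the set of points
separating them. So $t(\alpha,\alpha)$ is twice the integral over $T$ of the
product of the $\alpha$-masses on the two sides of a point. With Lemma
\ref{edge} (2), this gives
\[ t(D,D)=\sum_{e\in E}\frac2{n_e}\,d_e(2g-2-d_e)\,l_e,\qquad
t(\sigma,\sigma)=\sum_{e\in E}\frac2{n_e}\,I_e. \]
By (ii), the atoms of $\mu$ lie at fixed points, and $\rho$ vanishes at every
fixed point. Hence \eqref{mu} and Lemma \ref{edge} (1) give
\[ 2g\,\rho(\mu)=\sum_{e\in E,\ n_e=2}4\int_0^{l_e}\frac{\rho}{L_e}\,ds
=\sum_{e\in E,\ n_e=2}I_e. \]
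Thus $t(\sigma,\sigma)+2g\,\rho(\mu)=2\sum_{e\in E}I_e$, and the theorem
follows from \eqref{three}. \qed

\section{Proof of the main theorem}

\begin{cor} \label{bound}
For every fiber $X_y$,
\begin{align*}
\epsilon(G,D)\leq{}&\frac{3(g-1)}{8g}\,\xi_0(X_y)
+\sum_j\frac{2j(g-1-j)+g-1}{g}\,\xi_j(X_y)\\
&+\sum_i\Biggl(\frac{4i(g-i)}{g}-1\Biggr)\delta_i(X_y).
\end{align*}
\end{cor}

\begin{proof}
Since $u(1-u)\leq\frac14$, we always have $I_e\leq l_e/4$. If $d_e=0$, the
initial point of $e$ is a vertex outside the support of $D$. It is therefore
fixed, and $a_e=0$. With $p=2l_e/L_e$ we then find
\[ \frac{I_e}{l_e}=\frac p2-\frac{p^2}3
=\frac3{16}-\frac13\Bigl(p-\frac34\Bigr)^2\leq\frac3{16}. \]
Insert these bounds into Theorem \ref{formula}, and use \eqref{count} together
with $(2i-1)(2g-2i-1)+g-1=4i(g-i)-g$.
\end{proof}

We now quote two global results. The first is due to Zhang
\cite[\S5, in particular Theorem 5.6]{Z1}; for this formulation see
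\cite[Theorem 2.1 and (2.2)]{M1}. Let $(G_y,D_y)$ be the graph and divisor
attached to $X_y$. The admissible self-intersection of the dualizing sheaf is
\[ \omega_a^2=\omega_{X/Y}^2-\sum_{y\in Y}\epsilon(G_y,D_y), \]
and if $\omega_a^2>0$, then
\begin{equation} \label{zhang}
\inf_Pr_C(P)\geq\sqrt{(g-1)\,\omega_a^2}.
\end{equation}

The second is the relation of Cornalba and Harris
\cite[Proposition 4.7]{CH} for hyperelliptic fibrations,
\[ (8g+4)\deg f_*\omega_{X/Y}
=g\,\xi_0+\sum_j2(j+1)(g-j)\xi_j+\sum_i4i(g-i)\delta_i. \]
Combined with Noether's formula
$\omega_{X/Y}^2=12\deg f_*\omega_{X/Y}-\xi_0-2\sum_j\xi_j-\sum_i\delta_i$,
it gives
\begin{align*}
\omega_{X/Y}^2={}&\frac{g-1}{2g+1}\,\xi_0
+\sum_j\frac{6j(g-1-j)+2(g-1)}{2g+1}\,\xi_j\\
&+\sum_i\Biggl(\frac{12i(g-i)}{2g+1}-1\Biggr)\delta_i.
\end{align*}
Subtracting the bound of Corollary \ref{bound}, summed over all fibers, we
obtain
\[ \omega_a^2\geq\frac{g-1}{g(2g+1)}\Biggl(\frac{2g-3}{8}\xi_0
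+\sum_j\bigl(2j(g-1-j)-1\bigr)\xi_j+\sum_i4i(g-i)\delta_i\Biggr), \]
that is, $(g-1)\,\omega_a^2\geq r_1$.

The coarse moduli space of smooth hyperelliptic curves of genus $g$ is affine,
being the quotient of the affine variety $M_{0,2g+2}$ by a finite group. If
$f$ were smooth, the projective curve $Y$ would map to a point of this space,
and $f$ would be isotrivial. So some fiber has a node. Every coefficient in
$r_1$ is positive, hence $r_1>0$, and \eqref{zhang} gives
$\inf_Pr_C(P)\geq\sqrt{r_1}$.

Finally, let $g\geq3$. Then $r_1\geq r_0$, because $(2g-3)/8>(2g-5)/12$ and
$\kappa\geq1$. Also $r_0>0$, because $2g-5>0$ and
$2j(g-1-j)\geq2(g-2)>\kappa$. This proves Theorem \ref{main}. \qed

\end{document}
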